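# A short proof of Witten's conjecture for $r$-spin disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buryak, Clader and Tessler proved that the genus-zero open $r$-spin potential is given by the wave function of the $r$th Gelfand–Dickey hierarchy. We give a shorter proof. We write the intersection numbers as integrals built from one ordinary section of the Witten bundle, and obtain a recursion from Stokes' theorem. Division with remainder shows that the recursion has only one solution, even when its coefficients, which are integrals over moduli of spheres, are treated as unknowns. No transversality arguments and no evaluation of closed $r$-spin theory are needed.

## 1. Introduction

Fix $r\ge2$. We index insertions by one integer $n=a+1+rd\ge1$, where $0\le a\le r-1$ and $d\ge0$, and write $\tau_n=\tau^a_d$ and $t_n=t^a_d$. The genus-zero open $r$-spin potential, whose coefficients are recalled in §3, is
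$$F(t,s)=\sum_{k,l}\frac{s^k}{k!\,l!}\sum_{n_1,\dots,n_l}\langle\tau_{n_1}\cdots\tau_{n_l}\sigma^k\rangle\,t_{n_1}\cdots t_{n_l}.$$

Put $x=T_1$. Let $L=\partial_x^r+\sum_{i=0}^{r-2}f_i\partial_x^i$ and $\Phi$ solve
$$\frac{\partial L}{\partial T_n}=\varepsilon^{n-1}[(L^{n/r})_+,L],\qquad \frac{\partial\Phi}{\partial T_n}=\varepsilon^{n-1}(L^{n/r})_+\Phi,$$
with $L=\partial_x^r+\varepsilon^{-r}rx$ and $\Phi=1$ at $T_{\ge2}=0$. Let $\phi_0$ be the coefficient of $\varepsilon^{-1}$ in $\log\Phi$. Put $\beta=(-r)^{1/(2r+2)}$, so that $\sqrt{-r}=\beta^{r+1}$, and set
$$\gamma_n=\frac{(-r)^d}{\beta^{3n}\prod_{i=0}^d(a+1+ri)},\qquad \varphi(t)=\frac1{\sqrt{-r}}\,\phi_0\Big|_{T_n=\sqrt{-r}\,\gamma_nt_n}.$$

**Theorem** ([BCT2, Theorem 1.1]). $\quad F=\varphi|_{t_r\mapsto t_r-rs}-\varphi.$

Our change of variables is that of [BCT2], with their rescaling $t^{r-1}_d\mapsto t^{r-1}_d/\sqrt{-r}$ built in.

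**Previous work.** The case $r=2$ without Ramond insertions is due to Pandharipande, Solomon and Tessler [PST] and Buryak [B]. The proof of the general case in [BCT2] has three parts.

1. It proves two topological recursion relations by counting zeros. This requires "special canonical" and "coherent" multisections, an assembling operation at interior nodes, and transverse homotopies.
2. It computes all primary open and closed extended numbers through a combinatorial identity.
3. It invokes the main theorem of [BCT0], which identifies the closed extended potential with the wave function.

The later constructions [GKT, TZ1] also work with multisections. See [TZ2] for genus one and [GKT2] for a survey. I know of no earlier proof simpler than that of [BCT2].

**What is new.** The recursion is the one in [BCT2], but we prove it and use it differently.

- Parts 2 and 3 are replaced by a uniqueness lemma in which the closed numbers are unknowns (§2), together with three integrals of dimension at most two (§7). The theorem of [BCT0] becomes a corollary.
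- Part 1 is replaced by Stokes' theorem (§§5–6). We need only a single-valued section, which need not be transverse and satisfies no condition at interior nodes.
- The case analysis behind the existence of positive sections is replaced by one inequality (Lemma 3).

Several ideas are borrowed. The section $\eta$ and its winding number in §6 come from [PST, BCT2]. Obtaining positivity by prescribing zeros, and using it when $k=0$, comes from [BCT2]. Forms pulled back along forgetful maps at the boundary appear as "coherent integrands" in [BNPT]. Identity (1) is the familiar Landau–Ginzburg form of topological recursion; compare [EKYY].

**What is assumed.** We use the construction of the moduli spaces, bundles and orientations in [BCT1], stated in §3, and the Mathai–Quillen form. From [BCT2] we take only definitions. Their definition of $F$ involves choosing a multisection. We define numbers without that choice, prove the formula for them, and show that every admissible choice gives these numbers. We neither use nor reprove the existence of an admissible choice, which the statement of the theorem presupposes.

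## 2. The algebra

Subscripts on $F,G,H,\varphi$ denote derivatives with respect to $t_n$ or $s$, and $d$ is the total differential.

**Lemma 1.** *There is at most one system of series $H\in\mathbb C[[t,s]]$ and $c_n^m\in\mathbb C[[t]]$, for $n\ge1$ and $1\le m\le r$, such that $c_n^m(0)=0$ and*
$$dH_{n+r}=H_n\,dH_s+\sum_{m=1}^r c_n^m\,dH_m\qquad(n\ge1),\tag{R}$$
$$H|_{s=0}=0,\qquad H_s|_{t=0}=-s^r,\qquad H_{ms}|_{t=0}=s^{m-1}\quad(1\le m\le r).\tag{I}$$

*Proof.* Grade by degree in $t$, and write $[\,\cdot\,]_j$ for the part of degree $j$. Condition (I) gives $[H]_0$. At $t=0$ the $ds$-component of (R) is $H_{n+r,s}=-rs^{r-1}H_n$. With (I), this gives $[H]_1$.

Let $l\ge2$. Suppose $H$ is known in degrees $<l$ and all $c_n^m$ are known in degrees $<l-1$. The $dt_j$-components of (R) in degree $l-2$ give every $t$-derivative of $[H_{n+r}]_{l-1}$, and hence give $[H_{n+r}]_{l-1}$. The $ds$-component in degree $l-1$ then determines
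$$-rs^{r-1}[H_n]_{l-1}+\sum_{m=1}^r[c_n^m]_{l-1}\,s^{m-1}.$$
The first term is divisible by $s^r$, since $H|_{s=0}=0$. The sum has degree $<r$ in $s$. So both are determined, for every $n$. ∎

**Lemma 2.** *The series $G=\varphi|_{t_r\mapsto t_r-rs}-\varphi$ satisfies (R) and (I) for suitable $c_n^m$.*

*Proof.* Put $D=\varepsilon\partial_x$ and $\hat L=\varepsilon^rL$. Then $\partial\hat L/\partial T_n=\varepsilon^{-1}[(\hat L^{n/r})_+,\hat L]$, with initial value $D^r+rx$. Operators in $D$ with coefficients in $\mathbb C[\varepsilon][[T]]$ commute modulo $\varepsilon$. Induction on the degree in $T_{\ge2}$ therefore shows that $\hat L$ has coefficients in this ring. If $(\hat L^{n/r})_+=\sum A_jD^j$, then
$$\partial_{T_n}(\varepsilon\log\Phi)=\sum_jA_j\,\big(D+\partial_x(\varepsilon\log\Phi)\big)^j\cdot1.$$
The same induction gives $\varepsilon\log\Phi\in\mathbb C[\varepsilon][[T]]$.

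Let $\Lambda(p,T)$ be obtained from $\hat L$ by replacing $D$ with $p$ and setting $\varepsilon=0$. Let $B_n=(\Lambda^{n/r})_+$ be the polynomial part in $p$. We have shown that
$$\partial\phi_0/\partial T_n=B_n|_{p=\partial_x\phi_0}.$$

Expand $\Lambda^{n/r}=B_n+\sum_{j\ge1}b_{nj}(T)\Lambda^{-j/r}$. The $b_{nj}$ vanish at $T=0$. They do not depend on $T_r$, because $\partial L/\partial T_r=0$. In the variables $(p,T)$ we have $dB_{n+r}=\frac{n+r}r(\Lambda^{n/r}d\Lambda)_+$. The coefficients of $d\Lambda$ have degree $<r$ in $p$, and $\Lambda=B_r$. Hence
$$dB_{n+r}=\frac{n+r}{r}\Big(B_n\,dB_r+\sum_{j=1}^{r-1}\frac{r\,b_{nj}}{r-j}\,dB_{r-j}\Big).\tag{1}$$
Substitute $p=\partial_x\phi_0$. Since $\varphi_n=\gamma_nB_n$ and $\frac{n+r}r\gamma_{n+r}=-r\gamma_n\gamma_r$, we obtain
$$d\varphi_{n+r}=-r\varphi_n\,d\varphi_r+\sum_{m<r}c_n^m\,d\varphi_m,$$
where the $c^m_n$ vanish at $0$ and do not depend on $t_r$. Subtract this equation from its shift by $t_r\mapsto t_r-rs$. The result is (R) for $G$, with
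$$c_n^r=-r\varphi_n.\tag{2}$$

On the $(x,T_r)$-plane we have $\Lambda=p^r+rx$. Thus $\partial_{T_r}\phi_0=(\partial_x\phi_0)^r+rx$ there, whose solution with zero initial value is $\phi_0=rxT_r+r^rT_r^{r+1}/(r+1)$. At the point where $t_r=-rs$ and all other $t_n$ vanish, we get $p=rT_r=\beta^3s$ and $\varphi_n=\gamma_n\beta^{3n}s^n$. Hence $\varphi_n(0)=0$. At $t=0$ we also get $G_m=s^m/m$ for $m\le r$, and $G_s=-s^r$. ∎

It remains to show that $F$ satisfies (R) and (I).

## 3. The geometric setting

Facts (F1)–(F5) are the foundations from [BCT1]; see §2, Theorem 3.4, §4.1, Proposition 4.7 and Theorem 5.2 there.

Consider disks $\Sigma$ with boundary points $x_1,\dots,x_k$ and interior points $z_1,\dots,z_l$ of twists $a_i\in\{0,\dots,r-1\}$, where $k+2l\ge3$. Give $z_i$ the *charge* $a_i$ and $x_j$ the charge $-1$. Charges are read modulo $r$.

**(F1) Moduli.** The moduli space $M$ of stable graded $r$-spin disks is nonempty exactly when the total charge is $-1$, that is, when
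$$h=\Big(\sum a_i-k+1\Big)\Big/r\in\mathbb Z.$$
It is a compact orbifold with corners of dimension $k+2l-3$. Its coarse space is the moduli space of stable marked disks. A boundary node or a contracted boundary contributes a corner coordinate. An interior node contributes a complex coordinate $u$ with isotropy $\mu_r$, where $u^r$ is the usual gluing parameter. The cotangent line at $z_i$ is denoted $\mathbb L_i$.

**(F2) The Witten bundle.** The double of a smooth disk carries a line bundle $J$ with a real structure, such that
$$J^{\otimes r}\cong\omega^{\otimes(r-1)}\Big(\sum a_i(z_i+\bar z_i)+(r-2)\sum x_j\Big),\qquad \deg J=k+2h-2.$$
The *grading* orients the real part of $J$ over $\partial\Sigma\setminus\{x_j\}$, and this orientation flips at each $x_j$. So a real section has a sign at each unmarked boundary point. These structures extend to nodal curves, and there is also a sign at a contracted boundary. The real sections of $J$ form the Witten bundle $W$, of rank $k+2h-1$.

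A boundary half-node has a twist $b\in\{0,\dots,r-1\}$. It is *legal* if the grading flips there, and *illegal* otherwise. If its side of the curve has charge $c$, then $2c+b+2$ is congruent modulo $2r$ to $r$ in the legal case and to $0$ in the illegal case. So it is illegal of twist $0$ exactly when $c\equiv-1$. The opposite half-node is then legal of twist $r-2$, and we call the node *forgetful*. All other boundary nodes are called *positive*. Thus **a boundary node is positive exactly when neither side has charge $0$.**

**(F3) Forgetful faces.** Let $\Gamma$ be the closed face of $M$ on which a forgetful node induces a given partition of the marked points. Cutting the node and forgetting its illegal half gives a smooth map
$$\pi_\Gamma:\Gamma\to M_1\times M_2,$$
which lifts to the universal curves. Side 1 is the illegal side, and the legal half-node becomes a marked point on side 2. Canonically, $W|_\Gamma=\pi_\Gamma^*(W_1\oplus W_2)$. If side 1 remains stable, the $\mathbb L_i$ are also pulled back, and the generic fibre is the boundary of disk 1 cut at its marked points.

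By the charge condition, the only possible unstable side 1 is the *bare cap*: a disk with one interior point, of twist $r-1$, and no boundary points. In that case $M_1$ is taken to be a point. Then $W_1$ is spanned by the rotation-invariant positive section $(d\vartheta)^{(r-1)/r}$.

**(F4) Sphere bubbles.** Let $S$ be a set of at least two interior points, and let $D_S\subset M$ be the locus where they bubble off. Define $m\in\{1,\dots,r\}$ by $m-1\equiv\sum_Sa_i$. There is a map of degree one
$$D_S\to M_S^c\times M_S.$$
Here $M_S$ is the moduli space of disks in which $S$ is replaced by one point of twist $m-1$. The space $M_S^c$ is the compact moduli space of $r$-spin spheres with twists $(a_i)_{i\in S}$ and $r-1-m$; it has generic isotropy $\mu_r$. The $\mathbb L_i$ are pulled back from the factors, and restriction to the disk side gives an exact sequence
$$0\to W^c\to W|_{D_S}\to W_S\to0.$$
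The bundle $W^c$ is complex, has rank $(\sum_Sa_i-m+1)/r$, and is pulled back from $M^c_S$.

**(F5) Orientations.** The orientation lines of $TM$ and $W$ are canonically identified, independently of labels.

- On a forgetful face with stable sides, the identification is the product of those for $M_1$ and $M_2$. The two remaining directions are oriented by the outward normal followed by counterclockwise motion of the illegal half-node.
- On $D_S$ it is that of $M_S$, combined with the complex orientations of $W^c$, $M_S^c$ and the normal bundle.
- For $k=1$ and $\vec a=(0)$, the space $M$ is a positive point.
- For $k=2$ and $\vec a=(1)$, it is an interval. The direction in which the arc from $x_1$ to $x_2$ grows, as seen from $z_1$, corresponds to a section that is positive on that arc.

### The definition of the intersection numbers

A *cap* is a disk component with exactly one interior special point, all of whose boundary special points are illegal half-nodes of twist $0$. Let $P\subset M$ be the set of curves without positive nodes. Let $Q\subset P$ be the set of those that also have no cap and no contracted boundary. These three features persist under degeneration, so $P$ and $Q$ are open.

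The map $\pi_\Gamma$ preserves the presence of these features, except that it may turn a cap into a contracted boundary. So every face of $Q$ is forgetful with stable sides, and $\Gamma\cap Q=\pi_\Gamma^{-1}(Q_1\times Q_2)$.

Let $\mathcal B\to M$ be the union of the boundaries $\partial\Sigma$ in the universal curve. A section of $W|_P$ is *positive* if:

- **(P1)** there is a neighbourhood $N\subset\mathcal B$ of the set of positive nodes such that the section is positive at all points of $N$ lying over $P$;
- **(P2)** it is positive on the boundary of every cap and at every contracted boundary.

For a multisection these conditions are imposed on every branch. In [BCT2], (P1) is phrased using families of intervals, which fill out such a neighbourhood.

Every curve close to $M\setminus P$ meets $N$. This gives the following property, which we use repeatedly.

**(C)** If $w_0$ and $w_1$ are positive, the zero set of $(1-\kappa)w_0+\kappa w_1$, for $0\le\kappa\le1$, is a compact subset of $Q\times[0,1]$.

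Let $E=W\oplus\bigoplus_i\mathbb L_i^{\oplus d_i}$. Its rank equals $\dim M$ exactly when
$$k-r-1=\sum_i(n_i-r-1).\tag{3}$$
A multisection of $E|_P$ is *canonical* if its $W$-component is positive and it is pulled back on forgetful strata. We use the latter condition only at generic points of the faces of $Q$, where it means being pulled back by $\pi_\Gamma$.

In [BCT2], $\langle\tau_{n_1}\cdots\tau_{n_l}\sigma^k\rangle$ is the weighted, signed count of zeros of a canonical multisection that has finitely many zeros, all in the interior. It is $0$ if (3) fails or if $k+2l<3$.

## 4. One positive section

A *chord* is an embedded arc in a disk, with endpoints on the boundary, that avoids the special points. Call it positive if neither side has charge $0$.

**Lemma 3.** *Let $C$ be an interior point of $M$. Given $e\ge1$ disjoint positive chords in its disk component, some element of $W_C$ is positive on every component of $\partial\Sigma\setminus\{x_j\}$ that contains an endpoint of a chord. If $k=0$, some element of $W_C$ is positive on all of $\partial\Sigma$, whether or not chords are given.*

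*Proof.* By the surjection in (F4), we may assume that $C$ is smooth. If $k=0$, then $\deg J=2h-2\ge0$, and we take a real section with no real zeros and the right sign.

In general the chords cut the disk into $e+1$ regions. Suppose region $v$ is bounded by $e_v$ chords and $e_v$ boundary segments. Let it contain $k_v$ boundary points and interior points of total twist $a_v$. Let $o_v$ be the number of its segments that contain an odd number of marked points. Then $o_v\le\min(e_v,k_v)$ and $o_v\equiv k_v\pmod2$.

For each chord bounding $v$, let $c\in\{1,\dots,r-1\}$ represent the charge on the far side. Since the total charge is $-1$,
$$h_v=\Big(1+a_v-k_v+\sum c\Big)\Big/r$$
is an integer. The two values of $c$ at a chord add up to $r-1$, so $\sum_vh_v=h+e$. Now
$$rh_v>e_v-k_v\ge o_v-k_v\ge\tfrac r2(o_v-k_v).$$
By parity, $o_v\le k_v+2h_v-2$. Summing gives $\sum o_v\le k+2h-2=\deg J$, and the difference is even.

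So there is a real section with a simple zero at one marked point in each odd segment and with no other real zeros. Its sign relative to the grading changes exactly at the remaining marked points. Each segment contains an even number of these. The section therefore has the same sign at all chord endpoints. ∎

**Proposition 4.** *On all the moduli spaces one can choose a positive section $w$ of $W|_P$, and metrics with metric connections on $W|_Q$ and $\mathbb L_i|_Q$, with the following properties.*

*(a) They are invariant under relabelling the boundary points. On each forgetful face they are pulled back by $\pi_\Gamma$ from the choices for $M_1$ and $M_2$, taking direct sums on $W_1\oplus W_2$.*

*(b) If $k=0$, each $w(C)$ is positive at some point of the boundary, which may be contracted. In particular $w$ has no zeros.*

*Proof.* We induct on $k+2l$, starting with $(d\vartheta)^{(r-1)/r}$ on the bare cap.

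*Boundary values.* Property (a) prescribes the data on each forgetful face. At a generic point of the intersection of two faces, cut both nodes and forget both illegal halves. By induction, both prescriptions equal the direct sum of the data on the resulting pieces. (A piece left with one boundary point and nothing else has $W=0$ and is discarded.) The order of cutting affects only the labels. So the prescriptions agree there, and by continuity on the whole intersection.

The contracted-boundary face is disjoint from the other faces. On it, evaluation at the contracted boundary is onto. Indeed, a section extends by zero across a Neveu–Schwarz node, and any value extends across a Ramond node because $\deg J\ge0$ on the next sphere. By a partition of unity, choose $w$ on this face with positive value.

*Extension.* Smooth functions or forms $f$ on the faces of a corner chart, agreeing on intersections, have the smooth extension $\sum_{A\ne\emptyset}(-1)^{|A|-1}p_A^*f$. Here $p_A$ sets the corner coordinates indexed by $A$ to zero. Averaging over finite groups and using partitions of unity, we extend the metrics and connections to $Q$. We also extend the section to a section $\tilde w$ on $P$. Replacing each connection $\nabla$ by its *metric part* $\nabla+\frac12g^{-1}\nabla g$ makes it metric without changing it on the faces.

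*Positivity.* By induction, $\tilde w$ satisfies (P2). The lift of $\pi_\Gamma$ sends positive nodes to positive nodes. So over $\partial P$ the section $\tilde w$ satisfies (P1) for some compact neighbourhood $N$. If $k=0$, it also satisfies (b) over $\partial P$, since side 1 of each forgetful face has no boundary points.

Near a given point of $M$, smoothing its positive nodes produces disjoint necks, each crossed by a positive chord. Cover $M$ by finitely many compact neighbourhoods of this kind, and shrink $N$ so that over each of them it lies in the necks. Lemma 3 then gives, at every interior point of $M$, a vector positive on $N$. This condition is open and convex. So there is a section $w^\circ$ over the interior that is positive on $N$. If $k=0$, we take $w^\circ$ positive on the whole boundary.

The positivity properties of $\tilde w$ persist on a neighbourhood of $\partial P$. Let $\rho:P\to[0,1]$ be supported in that neighbourhood and equal to $1$ near $\partial P$. Put $w=\rho\tilde w+(1-\rho)w^\circ$, and average over relabellings. ∎

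## 5. An integral formula

Let $\xi$ be a section of a Euclidean bundle $E$ with a metric connection. The Mathai–Quillen form $U(\xi)$ is a closed form of degree $\operatorname{rk}E$ with values in the orientation line of $E$. It is the pullback by $\xi$ of a Gaussian Thom form, and it has the following standard properties ([MQ]; [BGV, §1.6]).

- It commutes with pullback, and $U(\xi_1\oplus\xi_2)=U(\xi_1)\wedge U(\xi_2)$.
- $U(0)$ is the Euler form.
- On a compact set where $\xi\ne0$, we have $U(\lambda\xi)=O(e^{-\delta\lambda^2})$ as $\lambda\to\infty$, for some $\delta>0$.
- The integral of $U(\lambda\xi)$ near an isolated interior zero tends to its index, divided by the order of the isotropy group.

For a multisection, $U(\xi)$ is the weighted sum over local branches.

Let $X$ be $Q$ or $D_S\cap Q$, and let $E\to X$ be a sum of $W$ and cotangent lines with $\operatorname{rk}E=\dim X$. Call a metric, metric connection and multisection on $E$ *basic* if they are pulled back by $\pi_\Gamma$ at generic points of every face. For basic data with $\xi^{-1}(0)$ compact, put
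$$\mathcal I(\xi)=\lim_{\lambda\to\infty}\int_X\chi\,U(\lambda\xi).$$
Here $\chi$ is any compactly supported function equal to $1$ near $\xi^{-1}(0)$. Its choice does not matter, by exponential decay.

**Lemma 5.** *The limit exists. Two sets of basic data give the same value if $(1-\kappa)\xi_0+\kappa\xi_1$ has compact zero set in $X\times[0,1]$.*

*Proof.* Interpolate all data linearly over $X\times[0,1]$, taking the metric part of the connection. Choose $\chi=1$ near the projection of the zero set, and apply Stokes' theorem to $\chi U(\lambda\xi)$.

The map $\pi_\Gamma$ sends a face of $X$ to a space of dimension $\dim X-2$. So on the product of that face with $[0,1]$, the form $U(\lambda\xi)$ is pulled back from dimension $\dim X-1$. It has degree $\dim X$, so it vanishes there. The integrals at the two ends therefore differ by $\pm\int d\chi\wedge U(\lambda\xi)=O(e^{-\delta\lambda^2})$.

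Taking $\xi_1=\mu\xi_0$, uniformly for $1\le\mu\le2$, shows that the limit exists. The general case gives the second claim. ∎

Use the data of Proposition 4, and let $\psi_i$ be the Chern form of $\mathbb L_i$. When (3) holds, we now *define*
$$\langle\tau_{n_1}\cdots\tau_{n_l}\sigma^k\rangle=\mathcal I(w\oplus0)=\lim_{\lambda\to\infty}\int_Q\chi\,U(\lambda w)\prod_i\psi_i^{d_i}.\tag{4}$$

This agrees with the definition in §3. Indeed, let $\xi$ be any canonical multisection with finitely many zeros, all in the interior. It is basic, and its zero count is $\mathcal I(\xi)$. By (C) and Lemma 5, $\mathcal I(\xi)=\mathcal I(w\oplus0)$.

By Proposition 4(b), the numbers with $k=0$ vanish:
$$F|_{s=0}=0.\tag{5}$$

## 6. The recursion

For a set $S$ of interior points, write $\tau_S=\prod_{i\in S}\tau_{n_i}$, and let $S'$ be the complementary set of interior points. If $|S|\ge2$ and $m$ is as in (F4), put
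$$c^m(S)=r\int_{M^c_S}e(W^c)\prod_{i\in S}\psi_i^{d_i}.$$
Otherwise put $c^m(S)=0$. By dimension, $c^m(S)=0$ unless
$$m-2r-1=\sum_{i\in S}(n_i-r-1).\tag{6}$$

**Proposition 6.** *Let $k\ge1$, and let $y$ be either $x_1$ or $z_2$. Then*
$$\langle\tau_{n_1+r}\tau_{n_2}\cdots\tau_{n_l}\sigma^k\rangle=\sum_{S,m}c^m(S)\langle\tau_m\tau_{S'}\sigma^k\rangle+\sum_{S,B}\langle\tau_S\sigma^{|B|}\rangle\langle\tau_{S'}\sigma^{k-|B|+1}\rangle.$$
*Here $S$ runs over sets of interior points containing $z_1$, and $B$ over sets of boundary points. Neither set may contain $y$.*

*Proof.* By (3) and (6), both sides vanish unless the left side satisfies its dimension condition, which we now assume. Put $\Omega=U(\lambda w)\prod\psi_i^{d_i}$. The left side is $\lim\int_Q\chi\,\psi_1\wedge\Omega$.

On the double of each curve, take the unique section of the dualizing sheaf with simple poles at $y$ and $\bar z_1$, of residues $1$ and $-1$. Its value at $z_1$ defines a section $\eta$ of $\mathbb L_1$.

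As on $\overline{\mathcal M}_{0,n}$, this section vanishes exactly when a node separates $z_1$ from both poles, and it does so to first order in the gluing parameter. Neither a boundary node nor a contracted boundary can separate the points in this way. So $\eta$ vanishes exactly on the $D_S$ with $z_1\in S$ and $y\notin S$. Locally it is $\prod u_S^r$ times a frame.

The angular form $\theta=\frac1{2\pi}\operatorname{Im}(\nabla\eta/\eta)$ satisfies $d\theta=-\psi_1$ off these loci. Locally it is a smooth form plus $\frac r{2\pi}\sum d\arg u_S$. Apply Stokes' theorem to $\chi\,\theta\wedge\Omega$ outside small tubes around the $D_S$, and let the tubes shrink. This gives
$$\int_Q\chi\,\psi_1\wedge\Omega=r\sum_S\int_{D_S\cap Q}\chi\,\Omega-\sum_\Gamma\int_{\Gamma\cap Q}\chi\,\theta\wedge\Omega-\int_Q\theta\wedge d\chi\wedge\Omega.$$
The last term tends to $0$ as $\lambda\to\infty$.

*Sphere terms.* Split the sequence in (F4) orthogonally. This splitting is pulled back on the faces, because the metric and the subbundle $W^c$ are. Compare the restricted data with product data: use the section $0\oplus w_S$, the chosen metrics and connections on $Q_S$, and arbitrary ones on $M^c_S$. Both sets of data are basic.

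The $W_S$-component of $w$ has the same values on $\partial\Sigma$ as $w$, so it is positive. As in (C), the linear homotopy between the two sections has compact zero set. By Lemma 5 and Fubini's theorem, the term for $S$ tends to $c^m(S)\langle\tau_m\tau_{S'}\sigma^k\rangle$.

*Face terms.* On a face, $\Omega=\pi_\Gamma^*(\Omega_1\wedge\Omega_2)$ by Proposition 4(a), where $\Omega_1,\Omega_2$ are the corresponding forms on $Q_1,Q_2$. Since $\pi_\Gamma$ is proper, we may replace $\chi$ by a pulled-back product of cutoffs without changing the limit. It remains to integrate $\theta$ over a generic fibre. The connection is pulled back, so this integral is the winding number of $\eta$ in the fixed line $T^*_{z_1}$.

The section $\eta$ is constant on the fibre unless $z_1$ lies on side 1 and $y$ on side 2. In that case take disk 1 to be the unit disk, with $z_1=0$ and the node at $\zeta$. The differential is $dz/(z-\zeta)$, so $\eta=-dz/\zeta$, which has winding number $-1$.

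By (F5), such a face contributes $\langle\tau_S\sigma^{|B|}\rangle\langle\tau_{S'}\sigma^{k-|B|+1}\rangle$, where $S\cup B$ is the set of marked points on side 1. If a pair $(S,B)$ does not come from a face of $Q$, one of its factors is unstable or has the wrong charge, and so is zero. ∎

Let
$$c_n^m(t)=\sum_{j\ge1}\frac1{j!}\sum_{n_1,\dots,n_j}c^m(n,n_1,\dots,n_j)\,t_{n_1}\cdots t_{n_j},$$
where a set $S$ is recorded by its list of indices. Proposition 6 with $y=x_1$ is the $ds$-component of (R) for $F$. With $y=z_2$ it gives the $dt_j$-components in positive degree in $s$. At $s=0$ both sides of those components vanish by (5). Hence $F$ satisfies (R).

## 7. Initial values

**Lemma 7.** $\ \langle\tau_1\sigma\rangle=1,\quad\langle\tau_2\sigma^2\rangle=1,\quad\langle\tau_2\tau_r\sigma\rangle=-1/r.$

*Proof.* The first number is the positive point in (F5). In the other two cases every face of $M$ has a positive node or a cap. So $Q$ has no boundary, and (4) is the ordinary Euler number of $W$ relative to $w$ at infinity.

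For $\langle\tau_2\sigma^2\rangle$, the space $Q$ is an open interval and $\deg J=0$. Let $v$ be a frame of $W$ that is positive on the arc from $x_1$ to $x_2$. It is negative on the other arc. Near either end of $Q$, positivity makes $w$ positive somewhere on the long arc. So as the first arc grows, $w/v$ passes from negative to positive. By (F5) the number is $1$.

For $\langle\tau_2\tau_r\sigma\rangle$, the twists are $1$ and $r-1$. In the unit disk put $z_1=0$, $x_1=1$ and $z_2=q$. Then $Q=\{|q|<1\}$, with a sphere bubble at $q=0$. For $q\ne0$ we have $\deg J=1$. Let $v$ be the section that vanishes at $x_1$ and is positive on the rest of the boundary, scaled so that
$$v^r=\text{const}\cdot\frac{(z-1)^2\,dz^{r-1}}{z\,(z-q)^{r-1}(1-\bar qz)^{r-1}}.$$
The constant can be taken independent of $q$, because $(z-q)(1-\bar qz)=z|z-q|^2$ on the unit circle.

Outside a compact subset of $Q$, the section $w$ is positive somewhere on the boundary. So the segment from $w$ to $v$ avoids zero there. The Euler number is therefore the index of $v$ at $q=0$.

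Put $z=qz'$, so that $z'$ is a coordinate on the bubble. At $q=0$ the fibre of $W$ is the complex line $W^c$. Hence evaluation at $z'=2$ trivializes $W$ near $q=0$, compatibly with its orientation. At $z'=2$, the formula shows that $v^r/(dz')^{r-1}$ is $q^{-1}$ times a continuous nonvanishing function. In the chart $q=u^r$, the section $v$ thus has winding number $-1$. The isotropy group has order $r$, so by (F5) the number is $-1/r$. ∎

**Proof of the Theorem.** Apply $d$ to (R) with $H=F$ and $n=2$. The coefficient of $dt_j\wedge ds$ is the open WDVV equation
$$F_{2s}F_{js}=F_{2j}F_{ss}+\sum_{m=1}^r\frac{\partial c_2^m}{\partial t_j}F_{ms}.\tag{7}$$

Set $t=0$ and let $j\le r$. By (6), $c^m(2,j)$ vanishes unless $m=j+1\le r$. In that case $M_S^c$ is a point with isotropy $\mu_r$ and $W^c=0$, so $c^m(2,j)=1$. By (3), (5) and Lemma 7,
$$F_{1s}=1,\qquad F_{2s}=s,\qquad F_{2j}=0\quad(j<r),\qquad F_{2r}=-s/r.$$

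For $j<r$, equation (7) reads $sF_{js}=F_{j+1,s}$. Hence $F_{ms}=s^{m-1}$ for $m\le r$. For $j=r$ it reads $s^r=-\frac srF_{ss}$. Since $\langle\sigma\rangle=0$, this gives $F_s=-s^r$.

Together with (5), these are the conditions (I). So $F$ and $G$ both satisfy (R) and (I), and Lemma 1 gives $F=G$. ∎

**Corollary** ([BCT0]). *The closed extended potential is $F^{\rm ext}=-r\varphi$.*

*Proof.* By definition, $F^{\rm ext}$ is the series without constant term whose $t_n$-derivative is the series $c_n^r$ of §6. Lemma 1 identifies this series with (2). ∎

Combining the Corollary with the Theorem gives the open–closed correspondence of [BCT2].

## References

- [B] A. Buryak, *Open intersection numbers and the wave function of the KdV hierarchy*, Mosc. Math. J. 16 (2016).
- [BCT0] A. Buryak, E. Clader, R. J. Tessler, *Closed extended $r$-spin theory and the Gelfand–Dickey wave function*, J. Geom. Phys. 137 (2019); arXiv:1710.04829.
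- [BCT1] A. Buryak, E. Clader, R. J. Tessler, *Open $r$-spin theory I: Foundations*, Int. Math. Res. Not. (2022); arXiv:2003.01082.
- [BCT2] A. Buryak, E. Clader, R. J. Tessler, *Open $r$-spin theory II: The analogue of Witten's conjecture for $r$-spin disks*, arXiv:1809.02536.
- [BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.
- [BNPT] A. Buryak, A. Netser Zernik, R. Pandharipande, R. J. Tessler, *Open $\mathbb{CP}^1$ descendent theory I: The stationary sector*, arXiv:2003.00550.
- [EKYY] T. Eguchi, H. Kanno, Y. Yamada, S.-K. Yang, *Topological strings, flat coordinates and gravitational descendants*, Phys. Lett. B 305 (1993).
- [GKT] M. Gross, T. L. Kelly, R. J. Tessler, *Open FJRW theory and mirror symmetry*, arXiv:2203.02435.
- [GKT2] M. Gross, T. L. Kelly, R. J. Tessler, *Open enumerative geometries for Landau–Ginzburg models*, arXiv:2602.12707.
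- [MQ] V. Mathai, D. Quillen, *Superconnections, Thom classes, and equivariant differential forms*, Topology 25 (1986).
- [PST] R. Pandharipande, J. P. Solomon, R. J. Tessler, *Intersection theory on moduli of disks, open KdV and Virasoro*, arXiv:1409.2191.
- [TZ1] R. J. Tessler, Y. Zhao, *The point insertion technique and open $r$-spin theories II: intersection theories in genus-zero*, arXiv:2311.11779.
- [TZ2] R. J. Tessler, Y. Zhao, *Open $r$-spin theory in genus one, and the Gelfand–Dikii wave function*, arXiv:2601.04114.
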